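\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Sc}{\mathcal S}
\newcommand{\mfu}{\mathfrak u}
\newcommand{\mfU}{\mathfrak U}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Stochastic Perron for stochastic target games\\
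without invertibility or comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stochastic target games in which both players may act on the whole
state and the volatility need not be invertible in the control. We show that
the stochastic super-solutions are exactly the continuous viscosity
super-solutions of the Isaacs equation, and that the two Perron envelopes are
viscosity semi-solutions. The equation has a smallest super-solution, which is
the least capital needed to reach the target with arbitrarily small error. No
selection hypothesis, convexity or comparison principle is assumed. The value
of the almost sure game equals this smallest super-solution if the controller
acts only on the last component, if the controls are bounded and the noise is
nondegenerate, or if the smallest super-solution is equicontinuous in space.
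Some condition is needed: two games with the same equation can have different
values on an open set.
\end{abstract}

\section{Introduction}

We consider a game in which a controller and an adverse player (nature) both
act on a diffusion $(X,Y)$ in $\R^d\times\R$. The controller observes nature
and must ensure that $Y(T)\ge g(X(T))$ almost surely. The value $v$ is the
infimum of the initial values of $Y$ for which this is possible. We ask when
$v$ is determined by the Hamilton--Jacobi--Bellman--Isaacs (HJBI) equation of
the game.

Stochastic target problems are due to Soner and Touzi \cite{ST1,ST2}. Games
were studied by Bouchard, Moreau and Nutz \cite{BMN} for targets in
expectation, and by Bouchard and Nutz \cite{BN} for almost sure targets.
Bayraktar and Li \cite{BL} removed a concavity hypothesis of \cite{BN} by the
stochastic Perron method of Bayraktar and S\^irbu \cite{BS1,BS2}. Their main
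theorem says that two envelopes $v^-\le v\le v^+$ are a viscosity
super-solution and a viscosity sub-solution, and a comparison principle then
identifies $v$. In both \cite{BN} and \cite{BL} the controller has no influence
on $X$, the volatility of $Y$ is a bijective function of the control, and the
drift of $Y$ is Lipschitz in that volatility. In the language of hedging, this
excludes price impact, portfolio constraints and incomplete markets. More
general dynamics, including unbounded controls in $X$ and jumps, which we do
not treat, are allowed in the one-player results of \cite{BET,BL2}. These
assume a locally Lipschitz selection of the controls that cancel the
volatility, and they still need comparison to identify the value.

The main obstacle to dropping these hypotheses is that the Hamiltonian becomes
discontinuous and infinite valued. Comparison may then fail, and there is no
regular feedback to follow. We therefore construct a winning strategy directly
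from a viscosity super-solution $w$. A penalized equation can always be
compared with the original one, and this yields strategies that keep $Y$ above
$w$ with high probability. An impending failure is noticed while $Y-w$ is still
positive, and the controller then starts again with a larger penalty. Almost
surely this happens only finitely often.

Our results are as follows. In all of them but the first, $g$ is lower
semi-continuous.
\begin{itemize}
\item The stochastic super-solutions of \cite{BL} are exactly the continuous
viscosity super-solutions, and $v^+$ is a viscosity sub-solution. The
controller may act on $X$, and no invertibility or selection hypothesis is made.
\item In the same generality, stochastic sub-solutions exist and $v^-$ is a
viscosity super-solution. The equation has a smallest super-solution $v_\circ$,
which is the value of an approximate version of the game.
\item We have $v=v^-=v_\circ$, without a comparison principle, whenever the
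controller does not act on $X$. The same holds for fully controlled games with
bounded controls and nondegenerate noise, and more generally whenever $v_\circ$
is equicontinuous in $x$.
\item Neither $v=v_\circ$ nor $v=v^-$ holds for all games. In fact the
equation does not determine $v$ in general.
\end{itemize}

Two other groups of results are close to ours. The viability theorems of
\cite{BPQR,BJ} construct controls from a viscosity condition for a single
player, under a convexity assumption and on a probability space that may be
chosen. Drapeau and Mainberger \cite{DM} identify the minimal super-solution of
a convex backward equation as a minimal viscosity super-solution when $X$ is
not controlled at all. We also borrow several tools. The bump construction is
Ishii's \cite{Is}, and its version for nature in Step 5 below follows
\cite{BL}. Nearly optimal strategies were obtained from viscosity
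super-solutions of standard games by \'Swi\k{e}ch \cite{Sw}. Our strategies
resemble the elementary strategies of S\^irbu \cite{Si} and the control with a
guide of Krasovskii and Subbotin \cite{KS}. Step 2 is in the spirit of Peng's
nonlinear Doob--Meyer theorem \cite{Pe}, and it reads the hedge off a quadratic
covariation as in \cite{NN}.

Section~\ref{sec:prob} describes the game, the equation and the stochastic
semi-solutions. Section~\ref{sec:main} contains the main theorem, the
characterization of $v$ and the counterexample. Two supporting propositions are
proved in the Appendix.

\section{Statement of the problem}\label{sec:prob}

\subsection{The value function}

Put $\D=[0,T]\times\R^d$, $\D_{<T}=[0,T)\times\R^d$ and $\D_T=\{T\}\times\R^d$.
We write $z=(t,x)$ for points of $\D$, $B_r(z)$ for open balls relative to the
domain under consideration, and $Q_k=\{x\in\R^d:|x|\le k\}$. Matrices carry the
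Frobenius norm. USC and LSC stand for upper and lower semi-continuous, and
$f^*$ is the USC envelope of $f$.

Let $W$ be a Brownian motion in $\R^{d'}$ and let $(\Fc^t_s)_{s\ge t}$ be the
augmented filtration of $W-W_t$. We usually drop the superscript $t$. In this
filtration optional processes are predictable. Stopping times take values in
$[t,T]$. Let $U$ be a closed and $A$ a compact subset of a Euclidean space,
both nonempty, and fix $u_0\in U$. Let $\Ac^t$ be the set of predictable
$A$-valued processes, and $\Uc^t$ the set of predictable $U$-valued processes
in $L^2(\P\otimes ds)$. The state starts from $(x,y)$ at time $t$ and solves
\begin{equation}\label{sde}
\begin{aligned}
dX&=\mu_X(s,X,u_s,\alpha_s)\,ds+\sigma_X(s,X,u_s,\alpha_s)\,dW_s,\\
dY&=\mu_Y(s,X,Y,u_s,\alpha_s)\,ds+\sigma_Y(s,X,Y,u_s,\alpha_s)^\top dW_s.
\end{aligned}
\end{equation}

\begin{assumption}\label{A1}
The function $g:\R^d\to\R$ is bounded and Borel, and the coefficients are
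continuous. For some $K\ge1$, the functions $\mu_X,\sigma_X$ are bounded by $K$
and $K$-Lipschitz in $x$, the functions $\mu_Y,\sigma_Y$ are $K$-Lipschitz in
$y$, and $|\mu_Y|+|\sigma_Y|\le K(1+|y|+|u|)$.
\end{assumption}

A \emph{strategy} $\mfu\in\mfU(t)$ is a map $\Ac^t\to\Uc^t$ such that, for all
$s,\alpha,\alpha'$, we have $\mfu[\alpha]=\mfu[\alpha']$ on $[t,s]$ a.s.\ on
the event $\{\alpha=\alpha'\text{ on }[t,s]\}$. A family of stopping times
$\{\tau^\alpha\}$ is \emph{nonanticipating} if, a.s.\ on the same event, either
$\tau^\alpha=\tau^{\alpha'}\le s$ or both times exceed $s$. If $\alpha=\alpha'$
strictly before a stopping time $\tau$, then by pathwise uniqueness the states
produced by a strategy against $\alpha$ and $\alpha'$ agree on $[t,\tau]$. The
value of the game is
\[
v(t,x)=\inf\{y:\ \exists\,\mfu\in\mfU(t)\text{ with }Y(T)\ge g(X(T))
\text{ a.s.\ for all }\alpha\in\Ac^t\}.
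\]
For LSC $g$ we also consider the \emph{approximate value}
\[
v_\circ(t,x)=\inf\Big\{y:\ \inf_{\mfu\in\mfU(t)}\sup_{\alpha\in\Ac^t}
\E\big[\big((f(X(T))-Y(T))^+\big)^2\big]=0
\text{ for all }f\in C_b(\R^d),\ f\le g\Big\}.
\]
Clearly $v_\circ\le v$. If $g$ is continuous, it suffices to take $f=g$.

\subsection{The HJBI equation}

Let $\mathcal N(z,y,p,a)=\{u\in U:\sigma_Y(z,y,u,a)=\sigma_X(z,u,a)^\top p\}$.
With $\inf\emptyset=+\infty$, define
\[
H(z,y,p,P)=\sup_{a\in A}\ \inf_{u\in\mathcal N(z,y,p,a)}
\Big\{-\mu_Y(z,y,u,a)+\mu_X(z,u,a)^\top p
+\tfrac12\Tr[\sigma_X\sigma_X^\top(z,u,a)P]\Big\}.
\]
The equation of the game is
\begin{equation}\label{pde}
\vp_t+H(\cdot,\vp,D\vp,D^2\vp)=0\quad\text{on }\D_{<T},
\qquad \vp=g\quad\text{on }\D_T.
\end{equation}
A smooth $\vp$ \emph{touches} $w$ from below at $z$ if $\vp(z)=w(z)$ and
$\vp\le w$ on a relative neighborhood of $z$, and similarly from above. A
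quartic perturbation makes the contact strict.

\begin{definition}
A \emph{viscosity super-solution} is a bounded LSC function $w$ on $\D$ with
$w(T,\cdot)\ge g$ such that
\begin{equation}\label{super}
\vp_t+H(\cdot,\vp,D\vp,D^2\vp)\le0\quad\text{at }z
\end{equation}
whenever $\vp$ touches $w$ from below at $z\in\D_{<T}$. A \emph{viscosity
sub-solution} is a bounded USC function $w$ such that
$\vp_t+H^*(\cdot,\vp,D\vp,D^2\vp)\ge0$ at $z=(t,x)$ whenever $\vp$ touches $w$
from above at $z$, and either $t<T$ or $w(T,x)>g^*(x)$. A \emph{viscosity
solution} is a super-solution $w$ for which $w^*$ is a sub-solution.
\end{definition}

The terminal condition for sub-solutions is relaxed because constraints can
produce a boundary layer at $T$. We call $w$ \emph{regular} if the functions
$w(t,\cdot)$, $t<T$, are equicontinuous on every $Q_k$. Continuous functions on
$\D$ are regular, but a regular function may jump in time. For smooth $\vp$ we
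write
\begin{align*}
G^{u,a}\vp&=\mu_Y(\cdot,\vp,u,a)-\vp_t-\mu_X(\cdot,u,a)^\top D\vp
-\tfrac12\Tr[\sigma_X\sigma_X^\top(\cdot,u,a)D^2\vp],\\
N^{u,a}\vp&=\sigma_Y(\cdot,\vp,u,a)-\sigma_X(\cdot,u,a)^\top D\vp.
\end{align*}

\subsection{Stochastic solutions}

The classes $\Uc^\pm$ are those of \cite{BL}. The class $\Uc^-_\circ$ is a
quantitative variant of $\Uc^-$.

\begin{definition}
A Borel function $w$ on $\D$ is \emph{defensible} if the following holds. For
every $(t,x,y)$, $\mfu\in\mfU(t)$ and nonanticipating $\{\tau^\alpha\}$, there
is $\mfu'\in\mfU(t)$ with $\mfu'[\alpha]=\mfu[\alpha]$ on $[t,\tau^\alpha)$
under which, for all $\alpha$ and all stopping times $\rho\ge\tau^\alpha$,
\[
Y(\rho)\ge w(\rho,X(\rho))\quad\text{a.s.\ on }
\{Y(\tau^\alpha)>w(\tau^\alpha,X(\tau^\alpha))\}.
\]
The set $\Uc^+$ of \emph{stochastic super-solutions} consists of the bounded
continuous defensible $w$ with $w(T,\cdot)\ge g$.
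\end{definition}

\begin{definition}
Let $w$ be bounded and continuous with $w(T,\cdot)\le g$. A \emph{position}
consists of $(t,x,y)$, $\mfu\in\mfU(t)$, $\alpha\in\Ac^t$ and a stopping time
$\tau$. A \emph{reply} is a control $\alpha'\in\Ac^t$ equal to $\alpha$ on
$[t,\tau)$. Below, $(X,Y)$ is the state under $(\mfu,\alpha')$.
\begin{enumerate}
\item[(1)] The function $w$ is a \emph{stochastic sub-solution}, $w\in\Uc^-$,
if every position has a reply such that
$\P(Y(\rho)<w(\rho,X(\rho))\mid F)>0$ for all stopping times $\rho\ge\tau$ and
all nonnull $F\in\Fc_\tau$ contained in $\{Y(\tau)<w(\tau,X(\tau))\}$.
\item[(2)] We write $w\in\Uc^-_\circ$ if for every $\eps>0$ there is $c>0$ such
that every position has a reply with
\[
\E\big[\big((w(T,X(T))-Y(T))^+\big)^2\,\big|\,\Fc_\tau\big]\ge c
\quad\text{on }\{Y(\tau)\le w(\tau,X(\tau))-\eps\}.
\]
\end{enumerate}
\end{definition}

Let $v^+=\inf\Uc^+$ and $v^-=\sup\Uc^-$, pointwise. Taking $\tau=t$ and
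$\rho=T$, we see that every defensible $w$ with $w(T,\cdot)\ge g$ dominates
$v$, and that
\begin{equation}\label{order}
v^-\le v\le v^+,\qquad \sup\Uc^-_\circ\le v_\circ\le v.
\end{equation}

\subsection{Additional technical assumptions}

The next assumption only concerns large controls. If $U$ is bounded, it holds
automatically after $K$ is increased.

\begin{assumption}\label{A2}
(1) We have $|u|\le K(1+|y|+|\sigma_Y(z,y,u,a)|)$.

(2) For each $k$ there is a continuous nondecreasing function $m_k$ with
$m_k(0)=0$ and the following property. Given $(t,u,a)$, $x,x'\in Q_k$ and
$|y|\le k$, there is $u'\in U$ (typically $u'=u$) with
$(\mu_X,\sigma_X)(\cdot,u',a)=(\mu_X,\sigma_X)(\cdot,u,a)$ and
\[
|(\mu_Y,\sigma_Y)(t,x',y,u',a)-(\mu_Y,\sigma_Y)(t,x,y,u,a)|
\le m_k\big((1+|u|)|x-x'|\big).
\]
\end{assumption}

By (1) the sets $\mathcal N$ are compact and locally uniformly bounded, and
they have a closed graph. Hence the infimum in $H$ is attained when it is
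finite, and $H$ is LSC. Moreover, with $K_1=2K^2$ and some constant $C$,
\begin{equation}\label{growth}
|\mu_Y|\le K_1(1+|y|+|\sigma_Y|),\qquad H(z,y,p,P)\ge-C(1+|y|+|p|+|P|).
\end{equation}
The last assumption serves only to make the functions in \eqref{order} bounded
above.

\begin{assumption}\label{A3}
Equation \eqref{pde} has a continuous viscosity super-solution.
\end{assumption}

\subsection{When $\Uc^+$ and $\Uc^-$ are not empty}

Theorem~\ref{main} will show that Assumption~\ref{A3} is equivalent to
$\Uc^+\ne\emptyset$. It holds if there is $y_0$ such that for all $z$, $a$ and
$y\ge y_0$ some $u$ gives $\sigma_Y(z,y,u,a)=0$. Indeed, by \eqref{growth} the
function $Ce^{K_1(T-t)}-1$ is then a classical super-solution for large $C$.
The existence of stochastic sub-solutions, which is a hypothesis in
\cite[Theorem~3.1]{BL}, needs no further assumption.

\begin{proposition}\label{nonempty}
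Under Assumptions \ref{A1} and \ref{A2}, the function
$1-(1+\|g\|_\infty)e^{K_1(T-t)}$ belongs to $\Uc^-\cap\Uc^-_\circ$.
\end{proposition}
\begin{proof}
This is proved in Appendix~\ref{app1}.
\end{proof}

\begin{remark}\label{rem:BL}
In \cite{BL} the coefficients of $X$ do not depend on $u$, the map
$u\mapsto\sigma_Y$ has an inverse $\hat u$, and $\mu_Y(\cdot,\hat u,\cdot)$ is
Lipschitz. Then Assumption~\ref{A3} holds, and so does Assumption~\ref{A2}(2),
with $u'$ chosen to keep $\sigma_Y$ fixed. Assumption~\ref{A2}(1) says that
$\hat u$ grows linearly. Such a bound is not listed in \cite{BL}, but some
bound on $\hat u$ is implicit there, since feedback controls built from
$\hat u$ must be admissible. We take $U$ and $A$ closed, and we fix the
integrability exponent of \cite{BL} to be $2$.
\end{remark}

\section{The main result and its proof}\label{sec:main}

Assumptions \ref{A1} and \ref{A2} are in force from now on. We begin with the
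tools for the proof. By \emph{Dini's argument} we mean the following
consequence of compactness, or its mirror image. If a family of continuous
functions is stable under minima, and its infimum is strictly below a
continuous $f$ on a compact set, then so is one of its members.

\begin{lemma}\label{max}
The classes $\Uc^-$ and $\Uc^-_\circ$ are stable under maxima.
\end{lemma}
\begin{proof}
Use the reply for $w_1$ on the event
$\{w_1(\tau,X(\tau))\ge w_2(\tau,X(\tau))\}\in\Fc_\tau$ and the reply for $w_2$
on its complement. On each event the state is that of the corresponding reply.
For $\Uc^-_\circ$, take the smaller of the two constants $c$.
\end{proof}

\begin{lemma}\label{term}
Let $f$ be bounded and USC on $[0,S]\times\R^d$ and let $O$ be a neighborhood
of $(S,x_0)$. For every large $C$, some $\vp$ touches $f$ from above at a point
$z\in O$ with $f(z)\ge f(S,x_0)$ and $\vp_t(z)=-C$, and with $D\vp(z)$,
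$D^2\vp(z)$ bounded independently of $C$.
\end{lemma}
\begin{proof}
A maximizer $z$ of $f(t,x)-\beta|x-x_0|^2-C(S-t)$ satisfies $f(z)\ge f(S,x_0)$
and $\beta|x-x_0|^2+C(S-t)\le2\|f\|_\infty$. Fix $\beta$ large.
\end{proof}

\begin{lemma}\label{nature}
Suppose that \eqref{super} fails for a smooth $\vp$ at $z_0\in\D$. Then there
is $a_0\in A$ such that, for all small $\delta>0$ and every control $u$, the
process $\exp\big(\frac2\delta(\vp(\cdot,X)-Y)\big)$ is a sub-martingale on any
stochastic interval on which $\alpha=a_0$, $(s,X)\in\overline{B_\delta(z_0)}$
and $|Y-\vp(\cdot,X)|\le\delta$.
\end{lemma}
\begin{proof}
There is $a_0$ such that $N^{u,a_0}\vp(z_0)=0$ implies $G^{u,a_0}\vp(z_0)<0$.
By It\^o's formula it suffices to find $\delta$ with
\[
G^{u,a_0}(\vp+c)\le\delta^{-1}|N^{u,a_0}(\vp+c)|^2
\quad\text{on }\overline{B_\delta(z_0)},\text{ for all }|c|\le\delta,\ u\in U,
\]
since this persists for smaller $\delta$. If there is none, we find
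$z_n\to z_0$, $c_n\to0$ and $u_n$ at which the two quantities satisfy
$G_n>n|N_n|^2$. By \eqref{growth}, $G_n\le C(1+|N_n|)$, so $N_n\to0$. Then
$(u_n)$ is bounded by Assumption~\ref{A2}(1). A limit point $u$ satisfies
$N^{u,a_0}\vp(z_0)=0$ and $G^{u,a_0}\vp(z_0)\ge0$, a contradiction.
\end{proof}

\begin{lemma}\label{cadlag}
Let $w$ be a regular viscosity super-solution. For each $k$, the map
$t\mapsto w(t,\cdot)\in C(Q_k)$ is right-continuous on $[0,T)$ and has left
limits $w(t-,\cdot)\ge w(t,\cdot)$ on $(0,T]$.
\end{lemma}
\begin{proof}
Fix $x_0$ and $\eta>0$, and let $h(x)=\sqrt{1+|x-x_0|^2}-1$. By regularity and
boundedness there is $\beta$ with $w(s,\cdot)\ge w(s,x_0)-\eta-\beta h$ for all
$s<T$. Put $\vp(t,x)=w(s,x_0)-\eta-\beta h(x)-C(s-t)$. A negative minimum of
$w-\vp$ on $[0,s]\times\R^d$ would be attained at a time less than $s$. By
\eqref{super} and \eqref{growth} this is impossible when $C$ is large,
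independently of $s$. Hence
\[
w(s,x_0)\le w(t,x_0)+\eta+C(s-t),\qquad t\le s<T.
\]
Since $\eta$ is arbitrary, $w(\cdot,x_0)$ has left limits and is USC from the
right. Lower semi-continuity gives right-continuity and
$w(t-,x_0)\ge w(t,x_0)$. Equicontinuity makes the limits uniform on $Q_k$.
\end{proof}

We now introduce piecewise smooth super-solutions of a penalized equation. Fix
$S\in(0,T]$, $L>0$ and $\lambda\ge1$. A \emph{chart} is a pair $(\chi,\gamma)$,
where $\chi$ is smooth and $\gamma:A\to U$ is Borel with finite range. Let
$\Sc_\lambda$ be the set of continuous $\phi:[0,S]\times\R^d\to[-L,L]$ for
which there are $r>0$ and finitely many charts with the following property.
For each $z$ with $\phi(z)<L$, one of the charts satisfies $\chi(z)=\phi(z)$
and
\begin{equation}\label{chart}
\chi\ge\phi,\qquad G^{\gamma(a),a}\chi\ge\lambda|N^{\gamma(a),a}\chi|^2
\qquad\text{on }\overline{B_r(z)},\text{ for all }a\in A.
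\end{equation}
The class $\Sc_\lambda$ contains the constant $L$ and is stable under minima.
The next result takes the place of a comparison principle for \eqref{pde}.

\begin{proposition}\label{approx}
Let $w$ be LSC on $[0,S]\times\R^d$, satisfy \eqref{super} in the viscosity
sense for $t<S$, and have $\|w\|_\infty\le L-2$.
\begin{enumerate}
\item[(1)] If $\psi$ is continuous and $-L\le\psi\le w$, then
$\inf\{\phi\in\Sc_\lambda:\phi\ge\psi\}\le w$.
\item[(2)] Suppose that $w$ satisfies finitely many conditions, each of the
form $w<f$ on $Q$ or $w>f$ on $Q$, with $Q$ compact and $f$ continuous. Then
some $\phi\in\Sc_\lambda$ satisfies all of them in place of $w$.
\end{enumerate}
\end{proposition}
\begin{proof}
This is proved in Appendix~\ref{app2}.
\end{proof}

A \emph{$\lambda$-guide} on a stochastic interval $[\tau,\bar\tau]$ consists of
a bounded control $u$ and an adapted right-continuous process $R$, with
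$|R|\le L$ and finitely many jumps, such that between jumps
\begin{equation}\label{guide}
dR=\big(\mu_Y(s,X,R,u,\alpha)-G\big)\,ds
+\big(\sigma_Y(s,X,R,u,\alpha)-N\big)^\top dW,\qquad G\ge\lambda|N|^2,
\end{equation}
for some bounded predictable $G$ and $N$.

Let $\phi\in\Sc_\lambda$ satisfy $\phi<L-1$ on $[0,S]\times Q_k$. Suppose that
$\tau<S$ and $|X(\tau)|<k$, and let $\bar\tau$ be the first time after $\tau$
at which $|X|=k$ or $s=S$. The \emph{guide of $\phi$} is defined as follows. At
time $\tau$, take the first chart in the list that works at
$z=(\tau,X(\tau))$. This choice is measurable, since the conditions on $z$ are
closed. Play $u_s=\gamma(\alpha_s)$ and put $R=\chi(\cdot,X)$ until $(s,X)$
leaves $B_r(z)$. Then choose a new chart, and continue until $\bar\tau$.

The switching times do not accumulate, because $X$ is continuous under every
bounded control. It\^o's formula gives \eqref{guide}. By \eqref{chart},
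$R\ge\phi(\cdot,X)$ and $R$ only jumps downward. We may decrease $r$, and by
uniform continuity $R-\phi(\cdot,X)\to0$ uniformly as $r\to0$. We always take
$r$ so small that $R\le\phi(\cdot,X)+1$, and so $|R|\le L$.

\begin{lemma}\label{round}
Let $k\ge1$, and let $(u,R)$ be a $k$-guide on $[\tau,\bar\tau]$ whose upward
jumps have running sum $J\le2/k$. Suppose that $Y(\tau)-R(\tau)>8/k$. Put
$\Delta=Y-R+J$ and $\theta=\inf\{s\ge\tau:\Delta(s)\le8/k\}\wedge\bar\tau$.
Then $Y-R\ge6/k$ on $[\tau,\theta]$, and
\[
\P(\theta<\bar\tau\mid\Fc_\tau)\le\frac{8e^{3K^2T}}{k\,(Y(\tau)-R(\tau))},
\qquad
\E\Big[\int_\tau^{\bar\tau}|u_s|^2ds\,\Big|\,\Fc_\tau\Big]\le C_0,
\]
where $C_0$ depends only on $K$, $L$ and $T$.
\end{lemma}
\begin{proof}
The process $\Delta$ only jumps upward. So on $[\tau,\theta]$ we have
$\Delta\ge8/k$ and $6/k\le Y-R\le\Delta$. Between jumps,
$d\Delta=(G+b)\,ds+(N+\beta)^\top dW$ with $|b|,|\beta|\le K\Delta$. The drift
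of $1/\Delta$ is therefore
\[
-\frac{G+b}{\Delta^2}+\frac{|N+\beta|^2}{\Delta^3}
\le\frac{K+2K^2}{\Delta}+\frac{|N|^2}{\Delta^2}\Big(\frac2\Delta-k\Big)
\le\frac{3K^2}{\Delta}.
\]
Thus $e^{-3K^2s}/\Delta(s)$ is a bounded super-martingale on $[\tau,\theta]$.
Since $\Delta(\theta)=8/k$ on $\{\theta<\bar\tau\}$, the first estimate
follows.

For the second, evaluate the coefficients at $(s,X,R,u,\alpha)$. The drift of
$e^{-R}$ is
\[
e^{-R}\big(G+\tfrac12|\sigma_Y-N|^2-\mu_Y\big)
\ge e^{-R}\big(\tfrac13|\sigma_Y|^2-\mu_Y\big)\ge c|u|^2-C.
\]
Here we used $G\ge|N|^2$, \eqref{growth} and Assumption~\ref{A2}(1), and
$c,C>0$ depend only on $K$ and $L$. The process $e^{-R}$ is bounded by $e^L$
and its downward jumps add up to at most $2e^L$. Taking conditional
expectations finishes the proof.
\end{proof}

\begin{theorem}[Stochastic Perron for general target games]\label{main}
Let Assumptions \ref{A1}--\ref{A3} hold.
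\begin{enumerate}
\item[(1)] A viscosity super-solution $w$ is defensible, and hence $w\ge v$, if
$w$ is regular or if $\mu_X$ and $\sigma_X$ do not depend on $u$.
\item[(2)] The class $\Uc^+$ is exactly the set of continuous viscosity
super-solutions, and $v^+$ is a viscosity sub-solution.
\item[(3)] If $g$ is LSC, then $v^-$ is a viscosity super-solution.
\item[(4)] If $g$ is LSC, then $v_\circ$ is the smallest viscosity
super-solution, and it is a viscosity solution. In particular
$v_\circ\le v^-\le v\le v^+$.
\end{enumerate}
\end{theorem}

In the setting of Remark~\ref{rem:BL} the Hamiltonian is finite and continuous.
Then $H^*=H$, and Lemma~\ref{term} shows that sub-solutions lie below $g^*$ at
time $T$. So (2) and (3) contain the conclusions of \cite[Theorem~3.1]{BL}.

\begin{proof}
In Steps 1, 2 and 4, $w$ is a viscosity super-solution and
$L=\|w\|_\infty+2$. Whenever we apply Proposition~\ref{approx}(2), we include
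the condition $\phi<L-1$ on $[0,S]\times Q_k$. Assumption~\ref{A3} is not used
in Steps 1--4.

\medskip\noindent\emph{Step 1 (regular super-solutions are defensible).}

\emph{Step 1.1. A guide for each integer $k\ge1$.} By Lemma~\ref{cadlag} there
are $0=t_0<\dots<t_m=T$ with $|w-w(t_{i-1},\cdot)|\le1/k$ on
$[t_{i-1},t_i)\times Q_k$. The function that equals $w$ for $t<t_i$ and
$w(t_i-,\cdot)$ at $t_i$ satisfies the hypotheses of Proposition~\ref{approx}
with $S=t_i$. We obtain $\phi_i\in\Sc_k$, with horizon $t_i$, such that
\begin{gather*}
|\phi_i-w(t_{i-1},\cdot)|<\tfrac2k\quad\text{on }[t_{i-1},t_i]\times Q_k,\\
\phi_i(t_{i-1},\cdot)<w(t_{i-1},\cdot)+\tfrac1{km},\qquad
\phi_i(t_i,\cdot)>w(t_i-,\cdot)-\tfrac1{km}\quad\text{on }Q_k.
\end{gather*}
Start at a time $\tau<T$ with $|X(\tau)|<k$. Use the guide of $\phi_i$ during
$[t_{i-1},t_i)$, up to the first time $\bar\tau$ at which $|X|=k$ or $s=T$.
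This defines a $k$-guide. It can jump upward only at the times $t_i$, and each
time by at most $2/(km)$, because $w(t_i,\cdot)\le w(t_i-,\cdot)$. Moreover,
\begin{equation}\label{close}
R(\tau)\le w(\tau,X(\tau))+\tfrac3k,\qquad
R\ge w(\cdot,X)-\tfrac3k\quad\text{on }[\tau,\bar\tau].
\end{equation}

\emph{Step 1.2. One round.} Since $\mu_X$ and $\sigma_X$ are bounded, there is
$c_0>0$ such that
$\P(\sup_{s\ge\tau}|X(s)-X(\tau)|\ge c_0\mid\Fc_\tau)\le1/4$ for all controls
and all $\tau$. On the event $\{\tau<T,\ Y(\tau)>w(\tau,X(\tau))\}$, let $k$ be
the least integer with
\[
k\ge|X(\tau)|+c_0,\qquad
k\big(Y(\tau)-w(\tau,X(\tau))\big)\ge3+32e^{3K^2T}.
\]
This integer is $\Fc_\tau$-measurable. A \emph{round} consists of following the
guide of Step 1.1 for this $k$ until the time $\theta$ of Lemma~\ref{round}.
Apply that lemma on each event where $k$ is constant, and use \eqref{close}. We
get
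\begin{equation}\label{oneround}
Y>w(\cdot,X)\ \text{ on }[\tau,\theta],\qquad
\P(\theta<T\mid\Fc_\tau)\le\tfrac12,\qquad
\E\Big[\int_\tau^\theta|u_s|^2ds\,\Big|\,\Fc_\tau\Big]\le C_0.
\end{equation}

\emph{Step 1.3. The strategy.} Follow $\mfu[\alpha]$ before $\tau^\alpha$. If
$Y(\tau^\alpha)\le w(\tau^\alpha,X(\tau^\alpha))$, play $u_0$ afterward.
Otherwise start a round at $\tau^\alpha$, and start another whenever a round
ends before $T$. This is possible because the first inequality in
\eqref{oneround} is strict. At time $T$ play $u_0$.

The $j$-th round takes place with probability at most $2^{1-j}$. Hence almost
surely some round ends at $T$, and $Y>w(\cdot,X)$ on $[\tau^\alpha,T]$. The
rounds contribute at most $2C_0$ to $\E\int|u_s|^2ds$, so the control belongs
to $\Uc^t$.

Finally, during the rounds the control is $\gamma(\alpha_s)$, where $\gamma$ is
determined by $\tau^\alpha$ and the path of $(X,Y)$ on $[\tau^\alpha,s]$. By
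pathwise uniqueness and induction over the switching times, the states and
charts for $\alpha$ and $\alpha'$ agree up to and including the time
$\inf\{s:\alpha_s\ne\alpha'_s\}$. So we have defined a strategy.

\medskip\noindent\emph{Step 2 (all super-solutions are defensible if $X$ does
not depend on $u$).} Fix $(t,x)$ and $\alpha$. They determine $X$.

\emph{Step 2.1. A family of sub-martingales.} For integers $n\ge1$ and
$\xi\in\R^{d'}$, put
\[
c_{n,\xi}(z,y,a)=\max_{u\in U}
\big\{\mu_Y(z,y,u,a)-n|\sigma_Y(z,y,u,a)-\xi|^2\big\}.
\]
For bounded $y$ and $\xi$, \eqref{growth} and Assumption~\ref{A2}(1) confine
the maximizers to a compact set. So $c_{n,\xi}$ is bounded there, and it is
jointly continuous in $(\xi,z,y,a)$. For a process $R$ with $|R|\le L$, define
\[
Z_{n,\xi}(s)=\exp\Big(-4n\Big[R(s)-\xi^\top(W_s-W_t)
-\int_t^sc_{n,\xi}(l,X(l),R(l),\alpha_l)\,dl\Big]\Big).
\]
This process has an integrable bound that does not depend on $s$ or $R$. We
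claim that for $R=w(\cdot,X)$,
\begin{equation}\label{subm}
\E[Z_{n,\xi}(\rho)]\le\E[Z_{n,\xi}(\rho')]
\quad\text{for all stopping times }\rho\le\rho'.
\end{equation}
By dominated convergence we may assume that $\rho'$ does not exceed the first
time at which $|X|=k$, for some $k>|x|$. If $R$ is a $2n$-guide, its drift is
at most
\[
c_{n,\xi}+n|\sigma_Y-\xi|^2-2n|N|^2\le c_{n,\xi}+2n|\sigma_Y-N-\xi|^2,
\]
and It\^o's formula gives \eqref{subm}. Letting $r\to0$, we get \eqref{subm}
for $R=\phi(\cdot,X)$ whenever $\phi\in\Sc_{2n}$ and $\phi<L-1$ on
$[0,T]\times Q_k$.

Take continuous $\psi_j\uparrow w$ with $\psi_j\ge-L$, and let
$\bar\phi_j=\inf\{\phi\in\Sc_{2n}:\phi\ge\psi_j\}$. By
Proposition~\ref{approx}, $\psi_j\le\bar\phi_j\le w$. By the Lindel\"of
property, $\bar\phi_j$ is the limit of a decreasing sequence in $\Sc_{2n}$. By
Dini's argument this sequence is eventually below $L-1$ on $[0,T]\times Q_k$.
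Two applications of dominated convergence prove the claim.

\emph{Step 2.2. The decomposition of $R=w(\cdot,X)$.} By \eqref{subm}, the
bounded optional process $Z=Z_{1,0}$ is a sub-martingale. Its right limits
along the rationals form a c\`adl\`ag process $Z_+$, where we set
$Z_+(T)=Z(T)$. Approximating $\rho$ from the right in \eqref{subm} gives
$\E[Z(\rho)]\le\E[Z_+(\rho)]$. On the other hand $Z_+\le Z$, because $w$ is
LSC. By the optional section theorem, $Z$ and $Z_+$ are indistinguishable. So
$R$ is c\`adl\`ag.

Each $Z_{n,\xi}$ is now a positive c\`adl\`ag sub-martingale, hence the sum of
a Brownian integral and a nondecreasing process. It\^o's formula for
$\log Z_{n,\xi}$ yields
\[
dR=\zeta^\top dW+dV,\qquad dV\le\big(c_{n,\xi}+2n|\zeta-\xi|^2\big)\,ds,
\]
with $V$ of finite variation. Since $d\langle R,W\rangle=\zeta\,ds$, neither
$\zeta$ nor $V$ depends on $(n,\xi)$. Also $\zeta\in L^2(\P\otimes ds)$,
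because $Z_{1,0}$ is bounded and bounded away from zero.

The singular part of $dV$ is nonpositive. Let $b$ be the density of its
absolutely continuous part. Letting rational $\xi$ tend to $\zeta$, we find
that $b\le c_{n,\zeta}$ for all $n$, almost everywhere. At such a point, the
maximizers $u_n$ in $c_{n,\zeta}$ satisfy $b\le\mu_Y-n|\sigma_Y-\zeta|^2$. By
\eqref{growth} and Assumption~\ref{A2}(1) they are bounded, and any limit point
$u$ satisfies
\begin{equation}\label{exact}
\sigma_Y(s,X,R,u,\alpha_s)=\zeta_s,\qquad \mu_Y(s,X,R,u,\alpha_s)\ge b_s.
\end{equation}

\emph{Step 2.3. The strategy.} A Borel set with compact sections has a Borel
projection and admits a Borel selection \cite[Theorem~18.18]{Ke}. So there is a
Borel map $\bar u(z,y,\zeta,a)$ that maximizes $\mu_Y$ over
$\{u:\sigma_Y(z,y,u,a)=\zeta\}$ when this set is nonempty, and equals $u_0$
otherwise. Take the version of $\zeta$ with components
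\[
\zeta^i_s=\limsup_{m\to\infty}m\big(\langle R,W^i\rangle_s
-\langle R,W^i\rangle_{(s-1/m)\vee t}\big),
\]
replaced by $0$ where infinite. From $\tau^\alpha$ on, play
$u_s=\bar u(s,X,R,\zeta_s,\alpha_s)$. This control is square integrable by
Assumption~\ref{A2}(1). It is nonanticipating, because $X$, $R$,
$\langle R,W\rangle$ and $\zeta$ agree for $\alpha$ and $\alpha'$ up to and
including the time $\inf\{s:\alpha_s\ne\alpha'_s\}$.

By \eqref{exact} and the Lipschitz condition in $y$, the difference
$\Delta=Y-R$ solves $d\Delta=\Delta\,(\beta_0\,ds+\beta^\top dW)+dI$ on
$[\tau^\alpha,T]$, with $|\beta_0|,|\beta|\le K$ and $I$ nondecreasing.
Variation of constants shows that $\Delta\ge0$ on $[\tau^\alpha,T]$ as soon as
$\Delta(\tau^\alpha)\ge0$. This completes the proof of (1).

\medskip\noindent\emph{Step 3 (the class $\Uc^+$).} By Step 1, continuous
viscosity super-solutions belong to $\Uc^+$. Conversely, let $\vp$ touch
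$w\in\Uc^+$ strictly from below at $z_0\in\D_{<T}$, and suppose that
\eqref{super} fails. Take $a_0$ and $\delta$ from Lemma~\ref{nature}, with
$B=B_\delta(z_0)$ so small that $\overline B\subset\D_{<T}$ and $\vp<w$ on
$\overline B\setminus\{z_0\}$. Choose $\eta\in(0,\delta]$ with $w\ge\vp+\eta$
on $\partial B$.

Start at $z_0$ with $y=w(z_0)+\eta/2$, and defend $w$ against
$\alpha\equiv a_0$. Let $\theta$ be the first time at which $(s,X)\notin B$ or
$|Y-\vp(\cdot,X)|\ge\delta$. Since $Y(\theta)\ge w(\theta,X(\theta))$, in both
cases $Y(\theta)-\vp(\theta,X(\theta))\ge\eta$. Lemma~\ref{nature} then gives
$e^{-\eta/\delta}\le e^{-2\eta/\delta}$, which is false.

\medskip\noindent\emph{Step 4 (every viscosity super-solution dominates
$v_\circ$).} This is clear at time $T$. Let $t<T$, $y>w(t,x)$, and
$f\in C_b(\R^d)$ with $f\le g$. For large $k$, Proposition~\ref{approx}(2)
gives $\phi\in\Sc_k$ with $\phi(t,x)<w(t,x)+1/k$ and $\phi(T,\cdot)>f-1/k$ on
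$Q_k$. Follow the guide of $\phi$ from time $t$ to the time $\theta$ of
Lemma~\ref{round}, and then play $u_0$.

By that lemma and the boundedness of $\mu_X,\sigma_X$, we have
$\P(\theta<T)\to0$ as $k\to\infty$, uniformly in $\alpha$. On $\{\theta=T\}$ we
have $Y(T)\ge f(X(T))$. In any case $Y(\theta)\ge-L$. So It\^o's formula and
Gronwall's inequality give $\E[(Y(T)^-)^2\mid\Fc_\theta]\le C$, with $C$
independent of $k$ and $\alpha$. The expected squared shortfall is therefore at
most a constant times $\P(\theta<T)$. Hence $v_\circ(t,x)\le y$.

\medskip\noindent\emph{Step 5 ($v^-$ and $v_\circ$ are super-solutions).} Let
$g$ be LSC, let $\mathcal V$ be either $\Uc^-$ or $\Uc^-_\circ$, and let
$V=\sup\mathcal V$. Then $V$ is LSC. It is bounded by
Proposition~\ref{nonempty}, \eqref{order}, Step 3 and Assumption~\ref{A3}.

\emph{Step 5.1. The bump.} Let $\vp$ touch $V$ strictly from below at
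$z_0=(t_0,x_0)$, where $t_0<T$ or $V(z_0)<g(x_0)$. Suppose that \eqref{super}
fails. Take $a_0$ and $\delta$ from Lemma~\ref{nature}, with $B=B_\delta(z_0)$
so small that $\vp<V$ on $\overline B\setminus\{z_0\}$ and $\vp+\delta\le g$ on
$\overline B\cap\D_T$. By Lemma~\ref{max} and Dini's argument there are
$w\in\mathcal V$ and $\kappa\in(0,\delta/2]$ with
\[
w>\vp-\delta/2\ \text{ on }\overline B,\qquad
w\ge\vp+2\kappa\ \text{ on }\partial B.
\]
Let $w^\kappa=w\vee(\vp+\kappa)$ on $B$ and $w^\kappa=w$ elsewhere. This
function is bounded and continuous, $w^\kappa(T,\cdot)\le g$, and
$w^\kappa(z_0)>V(z_0)$. We reach a contradiction by showing that
$w^\kappa\in\mathcal V$.

Fix a position, and evaluate functions along $(s,X(s))$. Let $E\in\Fc_\tau$ be
the event that $w<w^\kappa$ and $|Y-\vp|<\delta$ at time $\tau$. On $E$, nature
plays $a_0$ until the first time $\theta$ at which $(s,X)\notin B$, or
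$|Y-\vp|\ge\delta$, or $s=T$. Off $E$, put $\theta=\tau$. From $\theta$ on,
nature uses the reply for $w$. We record two facts.
\begin{enumerate}
\item[(i)] Off $E$, if $Y<w^\kappa$ at time $\tau$, then
$w-Y\ge\kappa\wedge(w^\kappa-Y)$ at that time. Indeed, either $w=w^\kappa$ or
$Y\le\vp-\delta$.
\item[(ii)] On $E$, the process $M=\exp\big(\frac2\delta(\vp+\kappa-Y)\big)$ is
a sub-martingale on $[\tau,\theta]$, and on this interval $M\le e^3$ and
$w^\kappa\ge\vp+\kappa$. If $\theta<T$ and $M(\theta)>1$, then $w-Y\ge\kappa$
at time $\theta$. Indeed, either $(\theta,X(\theta))\in\partial B$ or
$Y=\vp-\delta$.
\end{enumerate}

\emph{Step 5.2. The class $\Uc^-$.} Let $\rho\ge\tau$, and let $F\in\Fc_\tau$
be a nonnull event on which $Y<w^\kappa$ at time $\tau$. We must show that,
given $F$, we have $Y<w^\kappa$ at time $\rho$ with positive probability. If
$F\setminus E$ is nonnull, this follows from (i) and the property of $w$,
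applied to $\rho\vee\theta$. Otherwise $M(\tau)>1$ a.s.\ on $F$, so
$F'=F\cap\{M(\rho\wedge\theta)>1\}$ is nonnull. On $F'\cap\{\rho\le\theta\}$ we
have $Y<w^\kappa$ at time $\rho$. If that event is null, then
$F'\cap\{\theta<\rho\}\in\Fc_\theta$ is nonnull. By (ii) we may apply the
property of $w$ to this event and to $\rho\vee\theta$. So $w^\kappa\in\Uc^-$.

\emph{Step 5.3. The class $\Uc^-_\circ$.} Given $\eps>0$, use the reply and the
constant $c$ that $w$ provides for $\eps\wedge\kappa$. Work on the event that
$Y\le w^\kappa-\eps$ at time $\tau$. Off $E$, (i) gives the lower bound $c$. On
$E$ we have $M(\tau)\ge e^{2\eps/\delta}$, and hence
\[
\P\big(M(\theta)\ge e^{\eps/\delta}\mid\Fc_\tau\big)
\ge e^{-3}\big(e^{2\eps/\delta}-e^{\eps/\delta}\big)\ge e^{-3}\eps/\delta.
\]
On the event $\{M(\theta)\ge e^{\eps/\delta}\}$, either $\theta=T$ and
$w^\kappa-Y\ge\eps/2$ at time $T$, or $w-Y\ge\kappa$ at time $\theta$. This
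gives the lower bound $e^{-3}(\eps/\delta)\min\{c,\eps^2/4\}$. So
$w^\kappa\in\Uc^-_\circ$.

\emph{Step 5.4. The boundary condition.} We have proved \eqref{super} for $V$
on $\D_{<T}$ and at the points of $\D_T$ where $V<g$. If $V(T,x_0)<g(x_0)$,
apply Lemma~\ref{term} to $-V$ and to a neighborhood on which $g>V(T,x_0)$. For
large $C$ this contradicts \eqref{growth}. Thus $V$ is a viscosity
super-solution, which proves (3). By Step 4 and \eqref{order},
$\sup\Uc^-_\circ=v_\circ$, and this is the smallest viscosity super-solution.

\medskip\noindent\emph{Step 6 ($v^+$ and $v_\circ^*$ are sub-solutions).} Both
functions are bounded and USC. Let $\vp$ touch one of them strictly from above
at a point $z_0$ at which the sub-solution inequality is required and fails.
Since $H^*$ and $g^*$ are USC, there is a small ball $B$ about $z_0$ such that,
for all small $\kappa>0$, the function $\vp-\kappa$ satisfies \eqref{super}
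classically on $\overline B$ and dominates $g$ on $\overline B\cap\D_T$.

Viscosity super-solutions are stable under minima. In the case of $v^+$, Step 3
and Dini's argument therefore give $w\in\Uc^+$ with $w<\vp$ on $\partial B$. In
the other case take $w=v_\circ$. For small $\kappa$ we have $w<\vp-\kappa$ near
$\partial B$. The function equal to $w\wedge(\vp-\kappa)$ on $B$ and to $w$
elsewhere is then a viscosity super-solution. In the first case it is
continuous, hence in $\Uc^+$, and smaller than $v^+$ at $z_0$. In the second
case it is smaller than $v_\circ$ at some point near $z_0$. Both conclusions
are impossible.
\end{proof}

We can now identify the value of the game.

\begin{corollary}\label{cor}
Let Assumptions \ref{A1}--\ref{A3} hold and let $g$ be LSC. Then $v^-=v^+$ if
and only if $v^-$ is continuous. Moreover, under any one of the conditions
below, $v=v^-=v_\circ$. In that case $v$ is a viscosity solution of \eqref{pde}
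and is its smallest viscosity super-solution.
\begin{enumerate}
\item[(a)] The coefficients $\mu_X$ and $\sigma_X$ do not depend on $u$.
\item[(b)] The function $v_\circ$ is regular.
\item[(c)] The set $U$ is bounded, and for some $a_0\in A$ the matrix
$\sigma_X\sigma_X^\top(z,u,a_0)$ is invertible for all $z$ and $u$.
\item[(d)] The coefficients do not depend on $x$, $\sigma_Y$ does not depend on
$y$, and $g$ is uniformly continuous.
\end{enumerate}
\end{corollary}
\begin{proof}
If $v^-$ is continuous, it belongs to $\Uc^+$ by parts (2) and (3) of the
theorem, so $v^+\le v^-$. Conversely, if $v^-=v^+$, this function is both LSC
and USC. Under (a) or (b), parts (1) and (4) give $v\le v_\circ\le v^-\le v$.
It remains to deduce (b) from (c) and from (d). Write $w=v_\circ$.

Assume (c). If $\vp$ touches $w$ from below at a point of
$[0,T)\times Q_{k+1}$, then $\mathcal N(\cdot,w,D\vp,a_0)\ne\emptyset$ there.
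Hence $|D\vp|\le C_k$ at that point, for a constant $C_k$. Fix $t_0<T$,
$x_0\in Q_k$ and $C>C_k\vee2\|w\|_\infty$. Let $(t_j,x_j)$ minimize
$w(t,x)+C|x-x_0|+j|t-t_0|^2$ over $\D$. Then $|x_j-x_0|\le1$ and $t_j\to t_0$,
and the gradient bound forces $x_j=x_0$ for large $j$. So
$w(t_j,x_0)\le w(t_0,x)+C|x-x_0|$ for all $x$. By lower semi-continuity,
$w(t_0,\cdot)$ is $C$-Lipschitz on $Q_k$.

Assume (d), and let $\omega$ be a modulus of continuity of $g$. For each
$h\in\R^d$, the function $w(t,x+h)+\omega(|h|)e^{K(T-t)}$ is a viscosity
super-solution. It therefore dominates $w$, so $w$ is regular.
\end{proof}

It is natural to hope that $v=v_\circ$, or at least $v=v^-$, for every game.
Both statements are false. The example below rests on the classical fact that
Tanaka's equation has no strong solution.

\begin{proposition}\label{example}
There are two games satisfying Assumptions \ref{A1}--\ref{A3}, with $U$ compact
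and $A$ a singleton, that have the same Hamiltonian and the same Lipschitz
function $g$, but whose values are $1$ and $0$, respectively, on a nonempty
open set. In the first game $v\ne v_\circ$ and $v\ne v^-$.
\end{proposition}
\begin{proof}
Take $T=2$, $d=3$, $d'=2$, $U=\{-1,1\}\times[-1,1]$, $\mu_Y=0$, $\sigma_Y=0$
and $g(x)=1\wedge|x_2|$. In both games $dX_3=0$ and
\[
dX_2=(1-s)^+u_2\,ds
+(s-1)^+\min\big\{1,\ |X_2|+(-u_1X_1-X_3^+)^+\big\}\,dW^2.
\]
In the first game $dX_1=u_1\,dW^1$, and in the second $dX_1=dW^1$. The matrices
$\sigma_X\sigma_X^\top$ and the sets $\mathcal N$ are the same in both games,
and hence so is $H$. The constant $1$ is a super-solution. Let $v_1,v_2$ be the
two values, which lie in $[0,1]$, and let $O=\{t<1,\ |x_2|<(1-t)^2/2\}$.

\emph{Step 1.} From a point of $O$, a constant $u_2$ achieves $X_2(1)=0$. After
time $1$, $X_2$ stays at zero as long as $u_1X_1\ge-x_3^+$. In the second game
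this is ensured by $u_1=\sgn X_1$, where $\sgn0=1$. In the first game it is
ensured when $x_3>0$, by starting with $u_1=\sgn x_1$ and changing the sign of
$u_1$ whenever $u_1X_1=-x_3$. So $v_2=0$ on $O$, and $v_1=0$ on
$O\cap\{x_3>0\}$.

\emph{Step 2.} We show that $v_1=1$ on $O\cap\{x_3\le0\}$. Otherwise some
control gives $|X_2(2)|\le1$ a.s. As $X_2$ is a martingale on $[1,2]$, it is
bounded by $1$ there, and its volatility is at least $(s-1)|X_2|$. For even
$m$, It\^o's formula gives
\[
1\ge\E[X_2(2)^m]\ge\E[X_2(s)^m]
\exp\Big(\tfrac{m(m-1)}2\int_s^2(l-1)^2dl\Big),\qquad1\le s<2.
\]
Taking $m$-th roots and letting $m\to\infty$, we find $X_2=0$ on $[1,2]$. Its
volatility then vanishes. Since $(X_1,W^2)$ is a Brownian motion by L\'evy's
theorem, this means that $u_1=\sgn X_1$ almost everywhere on $[1,2]$.

Let $\theta=\inf\{s\ge1:X_1(s)=0\}\wedge2$. Let $\tilde X_1$ equal $X_1$ up to
$\theta$ and $-X_1$ afterward. Given $\Fc_\theta$, the pairs $(X_1,W^2)$ and
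$(\tilde X_1,W^2)$ have the same law. After $\theta$ we have
$dW^1=\sgn(X_1)\,dX_1=\sgn(\tilde X_1)\,d\tilde X_1$. Hence $(W,X_1)$ and
$(W,\tilde X_1)$ have the same law. But $X_1(2)$ is a measurable function of
$W$, so $\tilde X_1(2)=X_1(2)$ a.s. The Gaussian variable $X_1(2)$ then
vanishes on the nonnull event $\{\theta<2\}$, which is impossible.

\emph{Step 3.} By Theorem~\ref{main}(4) the two games have the same $v_\circ$.
So $v_\circ\le v_2=0<v_1$ on $O\cap\{x_3<0\}$. In the first game $v^-$ is LSC
and at most $v_1$. So $v^-\le0<v_1$ on $O\cap\{x_3=0\}$.
\end{proof}

\begin{remark}
Conditions (a)--(d) are sufficient, and we do not claim that they are
necessary. In particular, we do not know whether the boundedness of $U$ can be
dropped from (c) when $\sigma_X$ is uniformly elliptic.
\end{remark}

\appendix
\section{Appendix}

\subsection{Proof of Proposition~\ref{nonempty}}\label{app1}

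Call the function $w$. Then $w\le-\|g\|_\infty$ and $w'=K_1(1+|w|)$. Fix a
position, take the reply $\alpha'=\alpha$, and let $\Delta=Y-w$. By
\eqref{growth}, the drift of $\Delta$ is at most
$K_1(|\Delta|+|\sigma_Y|)=b\Delta+\beta^\top\sigma_Y$, for predictable
$b,\beta$ bounded by $K_1$. Let $d\Gamma=-\Gamma(b\,ds+\beta^\top dW)$ with
$\Gamma(\tau)=1$. Then $\Gamma\Delta$ is a local super-martingale on
$[\tau,T]$. It is a super-martingale, because $\sup\Gamma$ and $\sup|\Delta|$
are square integrable. So
$\E[\Gamma(\rho)\Delta(\rho)\mid\Fc_\tau]\le\Delta(\tau)$ for $\rho\ge\tau$,
which shows that $w\in\Uc^-$. On $\{\Delta(\tau)\le-\eps\}$, the
Cauchy--Schwarz inequality gives
\[
\eps^2\le\E[\Gamma(T)^2\mid\Fc_\tau]\;\E[(\Delta(T)^-)^2\mid\Fc_\tau]
\le e^{(2K_1+K_1^2)T}\,\E[(\Delta(T)^-)^2\mid\Fc_\tau].
\]
Hence $w\in\Uc^-_\circ$.\qed

\subsection{Proof of Proposition~\ref{approx}}\label{app2}

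Part (2) follows from part (1) by two uses of Dini's argument. First, $w$ is
the supremum of the continuous $\psi$ with $-L\le\psi\le w$, so one such $\psi$
satisfies all the lower bounds. Then, by (1), some $\phi\in\Sc_\lambda$ with
$\phi\ge\psi$ satisfies all the upper bounds. To prove (1), let
$\bar\phi=\inf\{\phi\in\Sc_\lambda:\phi\ge\psi\}$. This function is USC, and
$\psi\le\bar\phi\le L$.

\medskip\noindent\emph{Step 1. The penalized inequality.} Let $\vp$ touch
$\bar\phi$ from above at a point $z_0\in[0,S]\times\R^d$ with
$\bar\phi(z_0)>\psi(z_0)$. We claim that
\begin{equation}\label{pen}
\text{there is }a\in A\text{ such that }\quad
G^{u,a}\vp(z_0)\le\lambda|N^{u,a}\vp(z_0)|^2\quad\text{for all }u\in U.
\end{equation}
Suppose not, and assume that the contact is strict. By continuity and the
compactness of $A$, there are a Borel map $\gamma:A\to U$ with finite range and
$\eps>0$ with the following properties. For $0\le\kappa\le\eps$, the function
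$\chi=\vp-\kappa$ satisfies $\chi\ge\psi$ and
$G^{\gamma(a),a}\chi\ge\lambda|N^{\gamma(a),a}\chi|^2$ on
$\overline{B_{2\eps}(z_0)}$ for all $a$. Also $\vp>\bar\phi$ on the annulus
$\overline{B_{2\eps}(z_0)}\setminus B_\eps(z_0)$.

By Dini's argument there are $\phi\in\Sc_\lambda$ with $\phi\ge\psi$ and
$\kappa\in(0,\eps]$ such that $\chi>\phi$ on the annulus. Let
$\phi'=\phi\wedge\chi$ on $B_{2\eps}(z_0)$ and $\phi'=\phi$ elsewhere. At
points where $\phi'=\phi<L$, the charts of $\phi$ work for $\phi'$. Points
where $\phi'<\phi$ lie in $B_\eps(z_0)$, and there $(\chi,\gamma)$ works with
radius $\eps$. So $\phi'\in\Sc_\lambda$ and $\phi'\ge\psi$. But
$\phi'(z_0)<\bar\phi(z_0)$, a contradiction.

\medskip\noindent\emph{Step 2. The terminal time.} If
$\bar\phi(S,x_0)>\psi(S,x_0)$, apply Lemma~\ref{term} to $\bar\phi$ and to a
neighborhood on which $\psi<\bar\phi(S,x_0)$. For large $C$ this contradicts
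\eqref{pen} with $u=u_0$. Hence $\bar\phi(S,\cdot)=\psi(S,\cdot)\le w(S,\cdot)$.

\medskip\noindent\emph{Step 3. Doubling the variables.} Let
$\beta=2+2K+8\lambda K^2L$, and suppose that
$\Theta=\sup e^{\beta t}(\bar\phi-w)>0$. Put
$h(t,x)=\frac\Theta2e^{-\beta t}+\eps\sqrt{1+|x|^2}$, with $\eps\in(0,1)$ so
small that $\sup(\bar\phi-w-h)>0$. Let $z'=(t',x')$ and $z=(t,x)$ maximize
\[
\bar\phi(z')-h(z')-w(z)-\tfrac n2|x'-x|^2-\tfrac j2|t'-t|^2,
\]
and let $M(n,j)>0$ be the maximum. For $n,j\ge1$ the points $x,x'$ stay in some
$Q_k$, where $k\ge L$ depends on $\eps$. We let $j\to\infty$ and then
$n\to\infty$, along subsequences, and write $o(1)$ for terms that vanish in
this iterated limit.

The function $M$ is nonincreasing in both variables, and
$\frac n4|x'-x|^2\le M(n/2,j)-M(n,j)$. So $n|x'-x|^2=o(1)$, and $z,z'$ have a
common limit $\hat z=(\hat t,\hat x)$. The number $\delta=\bar\phi(z')-w(z)$
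satisfies
\begin{equation}\label{delta}
\tfrac\Theta2e^{-\beta T}\le\delta\le2L,\qquad
\limsup\delta\le(\bar\phi-w)(\hat z)\le\Theta e^{-\beta\hat t}.
\end{equation}
By Step 2, $\hat t<S$. Eventually $t<S$ and
$\bar\phi(z')\ge\psi(z)+\delta>\psi(z')$.

Apply Lemma~\ref{ishii} below to $\bar\phi-h$ and $w$, to obtain $q,p,P',P$.
Since $A$ is compact, \eqref{pen} passes to the limit along the test functions
of that lemma. So there is $a\in A$ such that, for every $u'\in U$,
\begin{equation}\label{one}
\mu_Y'-q-h_t-\mu_X'^\top(p+Dh)
-\tfrac12\Tr[\sigma_X'\sigma_X'^\top(P'+D^2h)]
\le\lambda|\sigma_Y'-\sigma_X'^\top(p+Dh)|^2.
\end{equation}
Here the primed coefficients are evaluated at $(z',\bar\phi(z'),u',a)$, and $h$
at $z'$. Since $H$ is LSC, we also have $q+H(z,w(z),p,P)\le0$. So for the same
$a$ there is $u\in U$ such that, at $(z,w(z),u,a)$,
\begin{equation}\label{two}
\sigma_Y=\sigma_X^\top p,\qquad
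\mu_Y-q-\mu_X^\top p-\tfrac12\Tr[\sigma_X\sigma_X^\top P]\ge0.
\end{equation}

By Assumption~\ref{A2}(1), $|u|\le K(1+L+Kn|x'-x|)$. Hence
$(1+|u|)|x'-x|=o(1)$. Take for $u'$ the control that Assumption~\ref{A2}(2)
associates with $(t,u,a)$, $x$, $x'$ and $y=w(z)$. For fixed $n$, both $u$ and
$u'$ are bounded, again by Assumption~\ref{A2}(1). So the errors caused by
replacing $t$ with $t'$ vanish as $j\to\infty$. Consequently,
\[
n|\mu_X'-\mu_X|^2+n|\sigma_X'-\sigma_X|^2=o(1),\qquad
|\mu_Y'-\mu_Y|\vee|\sigma_Y'-\sigma_Y|\le K\delta+o(1).
\]
Also $|p|^2/n=o(1)$ and
$\Tr[\sigma_X'\sigma_X'^\top P'-\sigma_X\sigma_X^\top P]
\le3n|\sigma_X'-\sigma_X|^2$. Because of the equality in \eqref{two}, the
right-hand side of \eqref{one} is at most $\lambda(K\delta+K\eps+o(1))^2$.
Subtracting the inequality in \eqref{two} from \eqref{one}, we obtain
\[
\tfrac{\beta\Theta}2e^{-\beta\hat t}
\le K\delta+2\lambda K^2\delta^2+C\eps+o(1),
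\]
with $C$ independent of $\eps$. By \eqref{delta} and the choice of $\beta$,
this gives $\Theta e^{-\beta T}\le C\eps$, which is false for small $\eps$.
Hence $\bar\phi\le w$.\qed

\subsection{A result from the theory of viscosity solutions}

The following is \cite[Theorem~3.2]{CIL} on the locally compact set
$[0,S]\times\R^d$, with parameter $1/n$ and with the matrices restricted to the
space directions.

\begin{lemma}[Crandall--Ishii]\label{ishii}
Let $f$ be USC and $w$ be LSC on $[0,S]\times\R^d$, and let $(z',z)$ maximize
$f(z')-w(z)-\frac n2|x'-x|^2-\frac j2|t'-t|^2$. Put $q=j(t'-t)$ and
$p=n(x'-x)$. Then there are symmetric matrices $P',P$ with
\[
\xi'^\top P'\xi'-\xi^\top P\xi\le3n|\xi'-\xi|^2,\qquad\xi,\xi'\in\R^d,
\]
and the following property. The tuple $(z',f(z'),q,p,P')$ is a limit of tuples
$(z_l,(\vp^l,\vp^l_t,D\vp^l,D^2\vp^l)(z_l))$, where $\vp^l$ touches $f$ from
above at $z_l$. The same holds for $(z,w(z),q,p,P)$, with functions touching
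$w$ from below.
\end{lemma}

\end{document}
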